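\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Int}{Int}

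\title[Operations without transversality]{Operations on constructible functions and generalized valuations without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alesker's pullback and pushforward of generalized valuations exist under conditions on wave front sets. Bernig and Lebovici identified them with the sheaf-theoretic operations on constructible functions for maps transverse to suitable stratifications. We prove that the identification holds whenever Alesker's operations are defined. We then determine how far the wave front conditions themselves can be dropped. The pushforward of a compactly supported constructible function extends continuously to all smooth maps, obeys a H\"older estimate with optimal exponent, and is Euler integration along the fibers for every analytic map. The pullback is continuous exactly at the maps which are non-characteristic for the characteristic cycle. We deduce the corresponding results for product and convolution, and answer a question on angular stratifications.
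\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
The space $\V^{-\infty}(X)$ of generalized valuations on a manifold $X$ was introduced by Alesker \cite{Ale07}. It contains the smooth valuations, among them the smooth measures and the Euler characteristic. When $X$ is real analytic, each constructible function $\ph\in\CF(X)$ also defines an element $[\ph]\in\V^{-\infty}(X)$, through its normal cycle.

Constructible functions can be pulled back by analytic maps, and pushed forward by proper analytic maps through integration against the Euler characteristic \cite[\S9.7]{KS90}. Generalized valuations can be pulled back and pushed forward by immersions and submersions \cite{Ale10}, and this gives rise to a product \cite{AB12} and a convolution \cite{AB17}. As with distributions, the pullback by an immersion and the pushforward by a submersion require conditions on wave front sets. Alesker expected the two calculi to agree, at least for functions in generic position \cite[\S0.2]{Ale10}.

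Bernig and Lebovici \cite{BL26} proved this under hypotheses of stratified transversality. For the pullback, the immersion must be transverse to a Whitney stratification adapted to the function. For the pushforward, the differential of the submersion must be transverse to an \emph{angular} Whitney stratification of the normal cycle, that is, one whose conormal bundles contain the wave front set. These hypotheses are not the conditions under which the operations are defined. Two questions therefore remain. Do the operations agree whenever both make sense? Is any transversality needed at all?

\subsection{Contributions}
We answer both questions. Precise definitions are given in Section~\ref{sec:prelim}.

\begin{mthm}\label{A}
Let $f:X\to Y$ be real analytic, $\ph\in\CF(X)$ and $\psi\in\CF(Y)$.
\begin{enumerate}
\item If $f$ is an immersion and Alesker's pullback $f^*[\psi]$ is defined, then $f^*[\psi]=[f^*\psi]$.
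\item If $f$ is a submersion, proper on $\supp\ph$, and Alesker's pushforward $f_*[\ph]$ is defined, then $f_*[\ph]=[f_*\ph]$.
\end{enumerate}
Likewise, the product and the convolution of generalized valuations agree with those of constructible functions whenever they are defined.
\end{mthm}

For the second question we consider arbitrary smooth maps. We call the pullback or pushforward of a generalized valuation $\zeta$ by $f$ \emph{classically defined} if $f=p\circ i$, with $p$ a submersion and $i$ a closed embedding, in such a way that $i^*p^*\zeta$, respectively $p_*i_*\zeta$, exists in Alesker's sense. For the pullback, $i$ may also be an immersion.

\subsubsection*{Pullback and product}
Let $\Sigma(\psi)\subset T^*Y$ be the support of the characteristic cycle of $\psi$. A smooth map $f:X\to Y$ is \emph{non-characteristic} for $\psi$ if $df_x^*\eta\ne0$ whenever $(f(x),\eta)\in\Sigma(\psi)$ and $\eta\neq0$. This condition is weaker than both Alesker's and that of \cite{BL26}, and it is the exact condition for continuity.

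\begin{mthm}\label{B}
For $\psi\in\CF(Y)$ and a smooth map $f:X\to Y$, the following are equivalent:
\begin{enumerate}
\item $f$ is non-characteristic for $\psi$;
\item for every open $U\subset X$ and every sequence of analytic maps $f_j:U\to Y$ tending to $f|_U$, the sequence $[f_j^*\psi]$ converges in $\V^{-\infty}(U)$.
\end{enumerate}
In that case the limits define a generalized valuation $f^*[\psi]$, which depends continuously on $f$ and equals $[f^*\psi]$ when $f$ is analytic.

If the pullback of $[\psi]$ by $f$ is classically defined, then \textup{(i)} holds and the two pullbacks coincide. On relatively compact open subsets of $X$, every smooth map is a limit of maps for which the pullback is classically defined.
\end{mthm}

\begin{mcor}\label{C}
Let $\ph,\psi\in\CF(X)$. If $\Sigma(\ph)\cap-\Sigma(\psi)$ lies in the zero section, then $[\ph]\cdot[\psi]=[\ph\psi]$, where the product is formed with the pullback of Theorem~\ref{B}. Otherwise there are an open set $U\subset X$ and analytic maps $u_j,v_j:U\to X$ tending to the inclusion such that $[u_j^*\ph\cdot v_j^*\psi]$ diverges.
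\end{mcor}

For instance, $[\one_P]\cdot[\one_P]=[\one_P]$ for every convex polytope $P$ with nonempty interior. Examples~\ref{ex1} and~\ref{ex2} show that neither Alesker's condition nor that of \cite{BL26} implies the other. The second example gives a negative answer to the question asked after \cite[Prop.~3.4]{BL26}: a map can be transverse to a Whitney stratification of a subanalytic current without being transverse to any angular one.

\subsubsection*{Pushforward and convolution}
Here no hypothesis on the map is needed.

\begin{mthm}\label{D}
Let $\ph\in\CF(X)$ have compact support. The pushforward of $[\ph]$ is classically defined for a dense set of maps in $C^\infty(X,Y)$. It does not depend on the factorization, and it extends uniquely to a continuous map
\[
C^\infty(X,Y)\longrightarrow\V^{-\infty}(Y),\qquad f\longmapsto f_*[\ph].
\]
For every real analytic map $f$, one has $f_*[\ph]=[f_*\ph]$.
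\end{mthm}

The extension is needed even to project a square along one of its sides. It also applies to smooth maps whose fibers are too wild to have an Euler characteristic.

\begin{mcor}\label{E}
Let a Lie group $G$ act analytically on $X$. Then $[\ph]*[\psi]=[\ph*\psi]$ for all compactly supported $\ph\in\CF(G)$ and $\psi\in\CF(X)$, where the convolution is formed with the pushforward of Theorem~\ref{D}.
\end{mcor}

Theorem~\ref{D} rests on the following estimate.

\begin{mthm}\label{F}
Let $\ph\in\CF(\R^n)$ have $d$-dimensional support contained in $(0,1)^n$, let $\mu$ be a compactly supported smooth valuation on $\R^m$, and let $k>d$ be an integer. There is a constant $M$ such that, for all smooth $f,g:\R^n\to\R^m$,
\begin{equation}\label{eq:holder}
|\langle f_*[\ph]-g_*[\ph],\mu\rangle|\le M\big(\|f\|_{C^k}+\|g\|_{C^k}\big)^{d/k}\sup_{\supp\ph}|f-g|^{1-d/k},
\end{equation}
the norms being taken on $[0,1]^n$.

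This is optimal for every $\ph$ with $d\ge1$, already for $m=1$ and a suitable $\mu$. On $C^k$-bounded sets the exponent $1-d/k$ cannot be increased, and for $1\le k\le d$ the left-hand side need not tend to $0$ with $\sup|f-g|$.
\end{mthm}

For the pullback our proof uses $\dim X+3$ derivatives, and we do not claim that this number is optimal.

\subsubsection*{Averages and kinematic formulas}
Finally, we show that the extended operations commute with averaging over families of diffeomorphisms (Theorem~\ref{thm:average}). In particular, they are limits of the usual operations on smooth valuations (Corollary~\ref{cor:reg}). We also obtain a kinematic formula for analytic actions of arbitrary Lie groups (Corollary~\ref{cor:kin}).

\subsubsection*{Methods and related work}
We use the theorems of \cite{BL26} for generic maps, and reach all other maps by continuity. We first prove a Lipschitz estimate in finite-dimensional families of analytic maps, by expressing the variation of a valuation through the Rumin operator (compare \cite{BB07}). We then replace a map by its Taylor polynomials at all dyadic scales. This device goes back to Yomdin \cite{Yom83}, and was used in \cite{BPPPSS} to bound barcodes. For real functions on compact manifolds, persistence theory gives stability results for Euler curves which are close in spirit to Theorem~\ref{F}; see \cite{Per22}. Continuity of normal cycles in $C^0$ topologies is studied in \cite{CSC26}. The idea of imposing conditions on the support of the characteristic cycle, instead of the microsupport of a sheaf, is taken from Sch\"urmann \cite{Sch04}. Smoothing of valuations by families of diffeomorphisms appears in \cite[\S8]{AB12} and \cite{Fu16}.

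\subsection{Plan of the paper}
Section~\ref{sec:prelim} states the known results that we use. Section~\ref{sec:families} contains the Lipschitz estimates. Section~\ref{sec:pull} treats the pullback and the product, and Section~\ref{sec:push} the pushforward and the convolution. Averages are studied in Section~\ref{sec:average}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Manifolds are second countable, real analytic, without boundary and, for simplicity, oriented. Spaces of smooth maps carry the topology of locally uniform convergence of all derivatives. Every smooth manifold has a compatible analytic structure. Every analytic manifold is a closed analytic submanifold of a Euclidean space \cite{Gra58}, so analytic maps are dense in $C^\infty(X,Y)$.

We write $\pi:\PP_X\to X$ for the cosphere bundle, $T^*_SX$ for the conormal bundle of a submanifold $S$, and $\PP_+(T_S^*X)$ for its image in $\PP_X$. A smooth map $f:X\to Y$ induces maps
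\[
T^*X\xleftarrow{\ f_d\ }X\times_YT^*Y\xrightarrow{\ f_\pi\ }T^*Y,
\]
and we use the same letters for cosphere bundles. \emph{Definable} means globally subanalytic; we refer to \cite{vdD98,vdDM96} for the basic properties of such sets.

\subsection{Constructible functions and characteristic cycles}
A function $X\to\Z$ is constructible if its level sets form a locally finite family of subanalytic sets. The subscript $c$ indicates compact support. For analytic $f$, put $f^*\psi=\psi\circ f$. If $f$ is proper on $\supp\ph$, put $f_*\ph(y)=\int_{f^{-1}(y)}\ph\,d\chi$.

The characteristic cycle $\CC(\ph)$ in $T^*X$ and the normal cycle $N(\ph)$ in $\PP_X$ depend additively and locally on $\ph$. Off the zero section, the former is the antipodal image of the cone over the latter. We put $\Sigma(\ph)=\supp\CC(\ph)$, and use the following facts from \cite[Chap.~9]{KS90}; see also \cite{Fu94,SV96}.
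\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The set $\Sigma(\ph)$ is closed, conic, subanalytic and isotropic, and lies over $\supp\ph$. It is contained in the union of the conormal bundles of any Whitney stratification \emph{adapted} to $\ph$, meaning that $\ph$ is constant on the strata. The function $\ph$ is constant near $x$ if and only if $\Sigma(\ph)\cap T_x^*X\subset\{0\}$.
\item\label{C2} $\CC(\ph\boxtimes\psi)=\CC(\ph)\boxtimes\CC(\psi)$. Hence $\Sigma(p^*\psi)=p_dp_\pi^{-1}\Sigma(\psi)$ for an analytic submersion $p$.
\item\label{C3} If $f$ is analytic and proper on $\supp\ph$, then $\CC(f_*\ph)=f_{\pi*}f_d^*\CC(\ph)$, the operations being those of Borel--Moore homology with supports \cite[Prop.~9.4.2]{KS90}. In particular $\Sigma(f_*\ph)\subset f_\pi f_d^{-1}\Sigma(\ph)$.
\end{enumerate}

\subsection{Generalized valuations}
Let $n=\dim X$. A compactly supported smooth valuation $\mu\in\V_c^\infty(X)$ is represented by compactly supported forms $(\gamma,\omega)\in\Omega^n(X)\oplus\Omega^{n-1}(\PP_X)$. We always fix such a pair, and for a smooth function $\theta$ on $X$ we write $\theta\mu$ for the valuation represented by $(\theta\gamma,\theta\omega)$. On open subsets of $\R^n$ we put $\|\mu\|=\|\gamma\|_{C^0}+\|\omega\|_{C^2}$.

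The space $\V^{-\infty}(X)=\V_c^\infty(X)^*$ has the weak topology. Its elements are the pairs $\zeta=(C,T)$, where $C$ is an $n$-current on $X$ and $T$ is a Legendrian $(n-1)$-cycle on $\PP_X$ with $\pi_*T=\partial C$. The pairing is $\langle\zeta,\mu\rangle=C(\gamma)+T(\omega)$, and smooth valuations correspond to smooth currents \cite[\S8]{AB12}. We have $[\ph]=(C_\ph,N(\ph))$, where $C_\ph(\gamma)=\int_X\ph\gamma$, and we write $\mu(\ph)=\langle[\ph],\mu\rangle$.

We recall the operations from \cite[\S\S2--3]{Ale10} and \cite[\S4]{AB17}. The exterior product, the pullback by a submersion and the pushforward by a closed embedding are always defined and sequentially continuous. The pullback by a closed embedding $i:X\to Y$ is defined when $i$ is \emph{transverse} to $\zeta=(C,T)$, which means that
\begin{equation}\label{eq:WF}
\begin{gathered}
\WF(C)\cap T_X^*Y=\emptyset,\qquad \WF(T)\cap T^*_{X\times_Y\PP_Y}\PP_Y=\emptyset,\\
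\WF(T)\cap T^*_{\PP_+(T_X^*Y)}\PP_Y=\emptyset.
\end{gathered}
\end{equation}
Immersions are treated locally. If moreover $\supp T$ misses $\PP_+(T_X^*Y)$, then
\begin{equation}\label{eq:pull}
i^*\zeta=\big(C|_X,\ i_{d*}(T|_{X\times_Y\PP_Y})\big).
\end{equation}
The pushforward by a submersion $p:X\to Y$, proper on $\supp\zeta$, is defined when $p$ is \emph{transverse} to $\zeta$, which means that $\WF(T)\cap T^*_{X\times_Y\PP_Y}\PP_X=\emptyset$. By \cite[Prop.~4.6]{AB17}, the Legendrian cycle of $p_*\zeta$ is
\begin{equation}\label{eq:push}
p_{\pi*}(T|_{X\times_Y\PP_Y}).
\end{equation}
These operations are linear, local and natural under diffeomorphisms. They are sequentially continuous in H\"ormander's sense, provided that the wave front sets stay in fixed closed cones satisfying the above conditions and, for $p_*$, that the supports stay in a closed set on which $p$ is proper. On smooth valuations they are given by $i^*\mu(P)=\mu(i(P))$ and $p_*\mu(P)=\mu(p^{-1}(P))$.

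As in \cite[\S\S5.3, 6.3]{BL26}, the product is the pullback of the exterior product by the diagonal. The convolution is its pushforward by the action $G\times X\to X$.

A stratification defining a subanalytic current is \emph{angular} if the wave front set of the current lies in the union of the conormal bundles of the strata. Angular Whitney stratifications always exist \cite[Prop.~3.4]{BL26}.

\begin{thm}[{\cite[Thms.~1 and 3, Prop.~4.2]{BL26}}]\label{BL}
One has $[\ph]\boxtimes[\psi]=[\ph\boxtimes\psi]$. Moreover, let $f:X\to Y$ be analytic.
\begin{enumerate}
\item $f^*[\psi]=[f^*\psi]$ if $f$ is a submersion, or an immersion transverse to a Whitney stratification adapted to $\psi$. (If \eqref{eq:WF} fails, the restrictions in \eqref{eq:pull} are understood as slices.)
\item Suppose that $f$ is proper on $\supp\ph$. Then $f_*[\ph]=[f_*\ph]$ if $f$ is an immersion, or a submersion for which $X\times_Y\PP_Y\subset\PP_X$ is transverse to an angular Whitney stratification of $N(\ph)$.
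\end{enumerate}
\end{thm}

\subsection{Families of diffeomorphisms}
For diffeomorphisms, $g_j\to\id$ will mean smooth convergence with supports in a fixed compact set.

\begin{lem}\label{lem:move}
Let $i$ be a closed embedding and $p$ a submersion.
\begin{enumerate}
\item Let $g_j\to\id$. If $i$, respectively $p$, is transverse to $\zeta$, then it is transverse to $g_{j*}\zeta$ for large $j$, and $i^*g_{j*}\zeta\to i^*\zeta$, respectively $p_*g_{j*}\zeta\to p_*\zeta$.
\item If $i_j\to i$, respectively $p_j\to p$, near a compact set $K$, then there are $g_j\to\id$ such that, for large $j$, one has $i_j=g_j\circ i$, respectively $p_j=p\circ g_j$, on a fixed neighborhood of $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose closed conic neighborhoods of $\WF(C)$ and $\WF(T)$ which still satisfy the transversality conditions. They contain the wave front sets of $g_{j*}C$ and $g_{j*}T$ for large $j$. The integrations by parts in the proof of \cite[Thm.~8.2.4]{Hor03} use only a lower bound for the gradient of the phase and upper bounds for derivatives of the map. Hence the Fourier decay estimates outside these cones are uniform in $j$. Together with weak convergence, this is convergence in H\"ormander's sense.

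(ii) Choose Riemannian metrics. Near $K$, write $i_j=\exp(v_j)$ with $v_j$ a vector field along $i$. Extend $v_j$ using a tubular neighborhood and a fixed cutoff, and put $g_j=\exp(v_j)$. For $p$, let $g_j(x)$ be obtained by following the horizontal lift at $x$ of the short geodesic from $p(x)$ to $p_j(x)$, for a time given by a cutoff equal to $1$ near $K$.
\end{proof}

Let $K\subset X$ be compact and let $A$ be an open ball around the origin of a Euclidean space. Let $(h_a)_{a\in A}$ be a smooth family of diffeomorphisms, with $h_0=\id$ and supports in a fixed compact set. We say that it \emph{sweeps} $K$ if $a\mapsto h_a(z)$ is a submersion $A\to\PP_X$ for every $z$ over a neighborhood of $K$. By Sard's theorem, almost every $h_a$ then moves a given submanifold of $X$ or $\PP_X$, over that neighborhood, to a position transverse to another given submanifold.

Such families exist, and can be chosen analytic near $K$. Indeed, embed $X$ analytically in a Euclidean space. The tangential projections of affine vector fields form a finite-dimensional space which realizes all $1$-jets of vector fields on $X$. Cut these fields off away from $K$, and take the time-one flows of the small ones.

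\section{Families of constructible functions}\label{sec:families}

\subsection{Non-characteristic maps}
Characteristic covectors can be detected by Euler integrals.

\begin{lem}\label{lem:test}
Let $B\subset\R^n$ be a closed ball centered at $0$, let $g$ be an analytic map from a neighborhood of $B$ to $\R^m$, and let $\psi$ be constructible near $g(B)$. Suppose that $g|_{\partial B}$ and $g|_{\Int B\setminus\{0\}}$ are non-characteristic for $\psi$. For small $w\in\R^m$ put
\[
E(w)=\int_B\psi(g(x)+w)\,d\chi(x).
\]
\begin{enumerate}
\item If $g$ is also non-characteristic at $0$, then $E$ is constant near $0$.
\item If $(g(0),\eta_0)\in\Sigma(\psi)$, $\eta_0\ne0$, and $\langle\eta_0,g\rangle$ has a nondegenerate critical point at $0$, then $E$ is not constant near $0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $E=H_*(\one_B\boxtimes\psi)$ with $H(x,y)=y-g(x)$, and
\[
H_d(x,y,\eta)=(x,y;-dg_x^*\eta,\eta),\qquad H_\pi(x,y,\eta)=(y-g(x),\eta).
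\]
Let $\eta\neq0$. A point of $H_d^{-1}\Sigma(\one_B\boxtimes\psi)$ above $(0,\eta)$ is given by some $x\in B$ with $(g(x),\eta)\in\Sigma(\psi)$, such that $dg_x^*\eta$ vanishes or is conormal to $\partial B$. The hypotheses force $x=0$. In case (i) there is no such point, and we conclude by \ref{C3} and \ref{C1}.

In case (ii) there is exactly one such point above $(0,\eta_0)$. By properness, the germ of $\CC(E)$ at $(0,\eta_0)$ can be computed near that point. There $\CC(\one_B\boxtimes\psi)=\pm\{\xi=0\}\times\CC(\psi)$, where $\xi$ is dual to $x$, and the image of $H_d$ is $\{\xi+dg_x^*\eta=0\}$. By nondegeneracy, $(\xi+dg_x^*\eta,\xi,y,\eta)$ are local coordinates. The intersection is therefore a copy of $\pm\CC(\psi)$, lying over the solution $x=x(\eta)$ of $dg_x^*\eta=0$. Thus the germ of $\CC(E)$ is the image of $\pm\CC(\psi)$ under the local diffeomorphism $(y,\eta)\mapsto(y-g(x(\eta)),\eta)$. Hence $(0,\eta_0)\in\Sigma(E)$.
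\end{proof}

We arrange the hypotheses of this lemma by adding to $g$ a homogeneous quadratic map $q$, which does not change the $1$-jet at $0$. Given $\eta_0\ne0$ and a stratification of the target, almost every $q$ has the following properties: $g+q$ is transverse to the strata away from $0$, so is $(g+q)|_{\partial B}$, and $\langle\eta_0,g+q\rangle$ has nondegenerate Hessian at $0$. The first two hold because $q\mapsto q(x)$ is onto for $x\ne0$. We call such $q$ \emph{generic}.

The next lemma is a weak form of the non-characteristic pullback formula for characteristic cycles (compare \cite{Sch04}). We include a short proof.

\begin{lem}\label{lem:support}
Let $f$ be analytic and non-characteristic for $\psi$, and put $L=f_df_\pi^{-1}\Sigma(\psi)$. Then every nonzero covector of $\Sigma(f^*\psi)$ lies in $L\cup-L$.
\end{lem}

\begin{proof}
Factoring $f$ through its graph and using \ref{C2}, we may assume that $f$ is the inclusion $\R^n\subset\R^m$, near the origin. The set $L$ is closed, conic, subanalytic and isotropic, so $L\cup\Sigma(f^*\psi)$ lies in the union of the conormal bundles of some stratification \cite[\S8.3]{KS90}.

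Suppose that $(0,\xi)\in\Sigma(f^*\psi)$, $\xi\neq0$, and $(0,\pm\xi)\notin L$. Let $g:\R^{n-1}\to\R^n$ be a linear parametrization of $\ker\xi$ plus a small generic quadratic map, considered on a small ball $B$. By Lemma~\ref{lem:test}(ii) for $f^*\psi$, the function $w\mapsto\int_B\psi(g+w)\,d\chi$ is not constant near $0\in\R^n$.

On the other hand, no nonzero covector of $L$ is annihilated by $dg^*$ on $B$, because $L$ is closed. None is annihilated by $d(g|_{\partial B})^*$, by genericity. So $f\circ g$ and $f\circ g|_{\partial B}$ are non-characteristic for $\psi$. By Lemma~\ref{lem:test}(i) the same function is constant near $0\in\R^m$, a contradiction.
\end{proof}

\subsection{Variation of a valuation}
We need the following standard bound. A family of integer-valued functions is called definable if it takes finitely many values and its total level sets are definable.

\begin{lem}\label{lem:mass}
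Let $(\Phi_b)_{b\in P}$ be a definable family of functions on $\R^r$, and let $K\subset\R^r$ be compact. Then the mass of $N(\Phi_b)$ over $K$ is bounded independently of $b$.
\end{lem}

\begin{proof}
We argue by induction on $\dim P$, and may assume that $P$ is an open cell. Choose a finite definable Whitney stratification of $P\times\R^r$ adapted to $\Phi$. Outside a definable subset of $P$ of smaller dimension, to which the induction applies, $\{b\}\times\R^r$ is transverse to the strata and inherits a Whitney stratification. The unions of the unit conormal bundles of these stratifications form a definable family of sets of dimension at most $r-1$. Their $(r-1)$-volumes over $K$ are bounded, by the Cauchy--Crofton formula and uniform finiteness.

The multiplicities of $N(\Phi_b)$ are normal Morse indices \cite{SV96}. These are differences of Euler integrals of $\Phi_b$ over intersections of an affine subspace, a ball and a half-space. Such integrals take finitely many values in a definable family.
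\end{proof}

Put $\lambda(t)=\min(1,\max(0,t))$. For a function $\Phi(t,x)$, write $\Phi_t=\Phi(t,\cdot)$ and $\widehat\Phi(t,x)=\Phi(\lambda(t),x)$. The coordinates dual to $(t,x)$ are $(\tau,\xi)$.

\begin{lem}\label{lem:variation}
Let $U\subset\R^m$ be open, $I\supset[0,1]$ an open interval, and $\Phi\in\CF(I\times U)$. Suppose that $|\tau|\le c|\xi|$ on $\Sigma(\Phi)$, where $c\le1$. If the forms representing $\mu$ are supported over a compact set $K\subset U$, then
\[
|\mu(\Phi_1)-\mu(\Phi_0)|\le M_m\,c\,\|\mu\|\,\mathbf M,
\]
where $\mathbf M$ is the mass of $N(\widehat\Phi)$ over $[-1,2]\times K$ and $M_m$ depends only on $m$.
\end{lem}

\begin{proof}
If $m=0$, then $\Phi$ is constant by \ref{C1}. Let $m\ge1$.

We first show that $|\tau|\le c|\xi|$ on $\Sigma(\widehat\Phi)$ as well. Let $\Gamma=\{(t,s):s=\lambda(t)\}$. Locally, $\one_\Gamma$ is the difference of the indicator functions of a convex sector and of its interior. Inspecting normal cones gives $|\tau|\le|\sigma|$ on $\Sigma(\one_\Gamma)$, where $\sigma$ is dual to $s$. The map $(t,s,x)\mapsto((t,s),(s,x))$ pulls $((\tau,\sigma),(\sigma',\xi))$ back to $(\tau,\sigma+\sigma',\xi)$, so it is non-characteristic for $\one_\Gamma\boxtimes\Phi$. Now $\widehat\Phi$ is the pushforward of $\one_\Gamma(t,s)\Phi(s,x)$ along $s$. By Lemma~\ref{lem:support} and \ref{C3}, each nonzero $(\tau,\xi)\in\Sigma(\widehat\Phi)$ arises, up to sign, from a covector as above with $\sigma+\sigma'=0$. Hence $|\tau|\le|\sigma|=|\sigma'|\le c|\xi|$.

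Let $[\widehat\Phi]=(C,T)$. Normalizing $|\xi|=1$, we regard $T$ as a cycle in $\R_t\times\R_\tau\times\PP_U$, supported in $\{|\tau|\le c\}$. It annihilates the multiples of the contact form $\tau\,dt+\alpha$, where $\alpha=\langle\xi,dx\rangle$. For almost every $t$, the slice $\{t\}\times U$ is transverse to a Whitney stratification adapted to $\widehat\Phi$. Theorem~\ref{BL}(i), formula \eqref{eq:pull} and the coarea formula give, for $\theta\in C_c^\infty(\R)$,
\[
\int\theta(t)\,\mu(\widehat\Phi_t)\,dt=C(\theta\,dt\wedge\gamma)-T(\theta\,dt\wedge\omega).
\]
(The sign of the second term is universal, and is determined by taking $\omega$ to be pulled back from $U$ and using $\pi_*T=\partial C$.)

Now let $\theta$ be supported in $(-1,2)$, with $0\le\theta\le1$ and $\theta=1$ on $[0,1]$. We apply the formula to the derivative $\theta'$, and use $\partial C=\pi_*T$ and $\partial T=0$. This gives
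\[
\mu(\Phi_0)-\mu(\Phi_1)=C(d\theta\wedge\gamma)-T(d\theta\wedge\omega)=T\big(\theta(\pi^*\gamma+d\omega)\big).
\]
By \cite{Rum94}, we can add to $\omega$ a multiple of $\alpha$, obtained from $\omega$ by a translation-invariant first-order differential operator, so that $d\omega$ becomes a multiple of $\alpha$. This does not change $\mu$. The form $\pi^*\gamma$ is also a multiple of $\alpha$. Thus $\pi^*\gamma+d\omega=\alpha\wedge\beta$, where $\|\beta\|_{C^0}$ is at most a dimensional constant times the original $\|\mu\|$. Since $\alpha=-\tau\,dt$ on $T$, we obtain
\[
\mu(\Phi_1)-\mu(\Phi_0)=T(\theta\,\tau\,dt\wedge\beta).
\]
The result follows from $|\tau|\le c\le1$ on $\supp T$.
\end{proof}

\begin{prop}\label{prop:lip}
Let $B\subset\R^n$ be a closed cube, and let $\F$ be a finite-dimensional vector space of maps to $\R^m$ which are analytic near $B$.
\begin{enumerate}
\item Let $\ph\in\CF_c(\Int B)$ and $\mu\in\V_c^\infty(\R^m)$. There is $M$ such that, for all $u,v\in\F$ and all half-open cubes $Q$,
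\[
|\mu(u_*(\one_Q\ph))-\mu(v_*(\one_Q\ph))|\le M\sup_{\overline Q\cap\supp\ph}|u-v|.
\]
\item Let $\psi\in\CF_c(\R^m)$ and $\kappa>0$. Let $\OO\subset\R^m\times\mathrm{Hom}(\R^n,\R^m)$ be open and convex, with
\begin{equation}\label{eq:kappa}
|L^*\eta|\ge\kappa|\eta|\quad\text{whenever }(y,L)\in\OO\text{ and }(y,\eta)\in\Sigma(\psi).
\end{equation}
There is $M$ such that
\[
|\mu(u^*\psi)-\mu(v^*\psi)|\le M\|\mu\|\sup_D|u-v|
\]
for all open $D\subset\Int B$, all $u,v\in\F$ whose $1$-jets over $\overline D$ lie in $\OO$, and all $\mu$ represented by forms compactly supported over $D$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $u_t=u+t(v-u)$, and let $\varepsilon$ be the supremum on the right-hand side.

In case (i), let $\Phi$ be the pushforward of $\one_\R\boxtimes\one_Q\ph$ by $(t,x)\mapsto(t,u_t(x))$. By \ref{C2} and \ref{C3}, each $(\tau,\eta)\in\Sigma(\Phi)$ satisfies $\tau+\langle\eta,v(x)-u(x)\rangle=0$ for some $x\in\overline Q\cap\supp\ph$. So $|\tau|\le c|\eta|$ with $c=\varepsilon$.

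In case (ii), let $\Phi(t,x)=\psi(u_t(x))$ on $I\times D$, where $I\supset[0,1]$ is small enough for the $1$-jets of all $u_t$ to lie in $\OO$. The map $(t,x)\mapsto u_t(x)$ is non-characteristic for $\psi$. By Lemma~\ref{lem:support}, the nonzero covectors of $\Sigma(\Phi)$ have the form $\pm(\langle\eta,v-u\rangle,du_t^*\eta)$ with $\eta\in\Sigma(\psi)$. So $|\tau|\le c|\xi|$ with $c=\varepsilon/\kappa$.

In both cases, subdividing the segment $[u,v]$ reduces us to $c\le1$. The functions $\widehat\Phi$ belong to a single definable family, or in case (ii) are restrictions of its members. The parameters of this family are $u,v$ and, in case (i), $Q$. We conclude by Lemmas~\ref{lem:mass} and~\ref{lem:variation}.
\end{proof}

\section{Pullback and product}\label{sec:pull}

\subsection{Continuity}
We first prove the equivalence in Theorem~\ref{B}.

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)} in Theorem~\ref{B}]
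By a partition of unity, it suffices to test against valuations $\mu$ supported in a small neighborhood of a given point. In analytic charts, let this point be $0\in\R^n$, and let $Y=\R^m$. As $\Sigma(\psi)$ is closed and conic, \eqref{eq:kappa} holds for some $\kappa$ on a ball $\OO$ centered at $(f(0),df_0)$. Cutting $\psi$ off far away, we may assume that it has compact support.

Let $\OO'$ be the concentric open ball of half the radius, and let $B$ be a closed cube around $0$ over which the $1$-jet of $f$ lies in $\OO'$. Put $k=n+3$. Let $\mathcal U$ be the set of maps $g$, analytic near $B$, whose $1$-jet over $B$ lies in $\OO'$ and which satisfy $\|g-f\|_{C^k(B)}<1$. Fix $\mu\in\V_c^\infty(\Int B)$. Below, the constants implied by $\lesssim$ do not depend on $j$ or on the elements of $\mathcal U$.

Choose a smooth partition of unity of the form $\theta_{j,z}(x)=\theta(2^jx-z)$, $z\in\Z^n$, with $\theta$ compactly supported. We keep only the $O(2^{jn})$ indices $z$ for which the forms of $\theta_{j,z}\mu$ are nonzero. Each $\theta_{j,z}$ is supported in an open ball $D_{j,z}$ of radius $O(2^{-j})$. For $g\in\mathcal U$, let $g_{j,z}$ be its Taylor polynomial of degree $k-1$ at the center of this ball. There is $j_0$, independent of $g$, such that for $j\ge j_0$ the ball lies in $B$, the $1$-jet of $g_{j,z}$ over its closure lies in $\OO$, and $|g-g_{j,z}|\lesssim2^{-jk}$ on it. Put
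\[
S_j(g)=\sum_z(\theta_{j,z}\mu)(g_{j,z}^*\psi).
\]
Then
\[
S_{j+1}(g)-S_j(g)=\sum_{z,z'}(\theta_{j,z}\theta_{j+1,z'}\mu)\big(g_{j+1,z'}^*\psi-g_{j,z}^*\psi\big).
\]
This sum has $O(2^{jn})$ nonzero terms, and the valuations in it have norm $O(2^{2j})$. We apply Proposition~\ref{prop:lip}(ii) with $\F$ the space of polynomial maps of degree less than $k$, and get
\begin{equation}\label{eq:step}
|S_{j+1}(g)-S_j(g)|\lesssim2^{j(n+2-k)}=2^{-j}.
\end{equation}
Applying the proposition with $\F+\R g$ gives $|S_j(g)-\mu(g^*\psi)|\le M_g2^{-j}$. The constant $M_g$ depends on $g$, but this identifies the limit of $S_j(g)$. Summing \eqref{eq:step} now yields the uniform bound $|S_j(g)-\mu(g^*\psi)|\lesssim2^{-j}$.

Finally, for $g,h\in\mathcal U$ we have $|g_{j,z}-h_{j,z}|\lesssim\sup_B|g-h|+2^{-jk}$ on $D_{j,z}$. Using the proposition once more, to compare $S_j(g)$ with $S_j(h)$, we obtain
\[
|\mu(g^*\psi)-\mu(h^*\psi)|\lesssim2^{j(n+2)}\sup_B|g-h|+2^{-j}\qquad(j\ge j_0).
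\]
So $g\mapsto\mu(g^*\psi)$ is uniformly continuous on $\mathcal U$ for the supremum norm. Since a pointwise limit of a sequence of currents is a current, (ii) follows.
\end{proof}

Interleaving two sequences shows that the limit in (ii) does not depend on the sequence. We denote it by $f^*[\psi]$. It is compatible with restriction to open sets, and it equals $[f^*\psi]$ if $f$ is analytic. The last estimate passes to limits, so $f^*[\psi]$ depends continuously on $f$.

\begin{proof}[Proof that \textup{(ii)} implies \textup{(i)} in Theorem~\ref{B}]
Suppose that, in charts, $(f(0),\eta_0)\in\Sigma(\psi)$ with $\eta_0\ne0$ and $df_0^*\eta_0=0$. If $n=0$, then $\psi$ is not constant near $f(0)$ and (ii) fails. Let $n\ge1$. Let $U$ be an open ball around $0$ which $f$ maps into the chart $\R^m$, and let $B\subset U$ be a concentric closed ball.

Let $\omega_0$ be the normalized volume form of $S^{n-1}$, so that $N(\ph)(\omega_0)=\int\ph\,d\chi$ for $\ph\in\CF_c(\R^n)$ \cite{Fu94}. Choose $\theta_1\in C_c^\infty(\Int B)$ and $\theta_2\in C_c^\infty(U\setminus\{0\})$ with $\theta_1+\theta_2=1$ near $B$. Let $\mu_l$ be represented by $(0,\theta_l\omega_0)$.

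Take analytic maps $g_j\to f|_U$ with the same $1$-jet as $f$ at $0$. After adding small generic quadratic maps, each $g_j$ satisfies the hypotheses of Lemma~\ref{lem:test}(ii) and is non-characteristic on $U\setminus\{0\}$. The corresponding Euler integral is
\[
E_j(w)=\mu_1\big((g_j+w)^*\psi\big)+\mu_2\big((\id,g_j+w)^*(\one_B\boxtimes\psi)\big).
\]
The map $(\id,g_j)$ is non-characteristic for $\one_B\boxtimes\psi$ on $U\setminus\{0\}$. By the implication already proved, the second term is continuous at $w=0$. But $E_j$ is integer-valued and not constant near $0$. Hence there are $w_j\to0$ with
\[
\big|\mu_1\big((g_j+w_j)^*\psi\big)-\mu_1(g_j^*\psi)\big|\ge\tfrac12.
\]
Interleaving $g_j$ and $g_j+w_j$ contradicts (ii).
\end{proof}

\subsection{Comparison with Alesker's pullback}

\begin{lem}\label{lem:WFnc}
A closed embedding $i:X\to Y$ which is transverse to $[\psi]$ is non-characteristic for $\psi$.
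\end{lem}

\begin{proof}
Near each point of a dense subset of its support, $N(\psi)$ is a nonzero multiple of a Legendrian submanifold. Its wave front set there consists of the nonzero conormal vectors, among which is the contact form. As the wave front set is closed, it contains the contact form at every point of $\supp N(\psi)$. The contact form is also conormal to the Legendrian submanifold $\PP_+(T_X^*Y)$. So the third condition in \eqref{eq:WF} forces this submanifold to miss $\supp N(\psi)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{B}, and proof of Theorem~\ref{A}\textup{(i)}]
Let $f=p\circ i$, where $p:Z\to Y$ is a submersion and $i:X\to Z$ is transverse to $p^*[\psi]$. The assertions are local. We may therefore assume that $i$ is a closed embedding, and that $Z$ is a coordinate domain in which $p$ is analytic. Then $p^*[\psi]=[p^*\psi]$. By Lemma~\ref{lem:WFnc} and \ref{C2}, $f$ is non-characteristic for $\psi$.

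Near a given point, choose analytic embeddings $i_j\to i$ transverse to a Whitney stratification adapted to $p^*\psi$. They are obtained by analytic approximation followed by a generic translation. On a smaller neighborhood, write $i_j=g_j\circ i$ as in Lemma~\ref{lem:move}(ii). There, Theorem~\ref{BL}(i) and Lemma~\ref{lem:move}(i) give
\[
[(p\circ i_j)^*\psi]=i_j^*[p^*\psi]=i^*(g_j^{-1})_*[p^*\psi]\longrightarrow i^*p^*[\psi].
\]
The left-hand side tends to $f^*[\psi]$ by definition, so the two pullbacks coincide. For an analytic immersion, this is Theorem~\ref{A}(i).

Finally, let $f$ be any smooth map, let $i:X\to X\times Y$ be its graph embedding, and let $U\subset X$ be open and relatively compact. Let $(h_a)$ sweep $i(\overline U)$, and choose angular stratifications of the two currents of $[\pr_Y^*\psi]$. For almost every $a$, the three submanifolds which \eqref{eq:WF} attaches to $h_a\circ i|_U$ are transverse to the strata. The pullback by $\pr_Y\circ h_a\circ i|_U$ is then classically defined, and these maps tend to $f|_U$ as $a\to0$.
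\end{proof}

\subsection{Product}
\begin{proof}[Proof of Corollary~\ref{C}]
By \ref{C2}, the diagonal is non-characteristic for $\ph\boxtimes\psi$ exactly when $\Sigma(\ph)\cap-\Sigma(\psi)$ lies in the zero section. Apply Theorem~\ref{B} to the diagonal and to $[\ph]\boxtimes[\psi]=[\ph\boxtimes\psi]$.
\end{proof}

In the same way, the assertion on products in Theorem~\ref{A} follows from part~(i).

\subsection{Two examples}

\begin{ex}\label{ex1}
On $Y=\R^2_x\times\R_z$, let $\psi=\one_{\{|x|\le z\}}+\one_{\{|x|<-z\}}$ and $X=\{z=0\}$. The normal cycle of $\psi$ is supported on the union of the cylinder
\[
L=\{(zv,z,[v,-1]):z\in\R,\ v\in S^1\}
\]
and the disc $\{(0,0,[v,-1]):|v|<1\}$. The pushforward of $\psi$ by $z$ is the constant $1$, so the disc has multiplicity zero by \ref{C3}. Hence $N(\psi)$ is a multiple of the smooth submanifold $L$.

This submanifold misses $\PP_+(T_X^*Y)$, and $dz$ does not vanish on it. This gives the last two conditions in \eqref{eq:WF}. It also gives the first, because $\WF(C_\psi)=\WF(\partial C_\psi)=\WF(\pi_*N(\psi))$. So Theorem~\ref{A} applies. However, the origin is the only point which locally disconnects $\supp\psi$. It is therefore a stratum of every adapted Whitney stratification, and $X$ is transverse to none of them.
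\end{ex}

\begin{ex}\label{ex2}
Let $h(t,x)=x(t^2+x^2)^{3/2}$ and $S=\{(t,x,y):x\ge0,\ y\ge h(t,x)\}$. Stratify $\R^3$ by the $t$-axis, the two open faces of $S$, and the interior and exterior of $S$. These strata are analytic and semialgebraic. The $C^3$ diffeomorphism $(t,x,y)\mapsto(t,x,y-h)$ takes them to the strata of the product of a line and a quadrant. So they form a Whitney stratification, to which the plane $X=\{t=0\}$ is transverse.

Now integrate $\one_S$ in $(x,y)$ against a cutoff $\theta_1(x)\theta_2(y)$, with $\theta_1=1$ on $[0,1]$ and $\theta_2=1$ on a sufficiently large interval. Since
\[
\int_0^1h(t,x)\,dx=\tfrac15\big((1+t^2)^{5/2}-|t|^5\big),
\]
the result near $t=0$ is $|t|^5/5$ plus a smooth function. Hence the wave front set of the current of integration over $S$ meets $T_X^*\R^3$. Thus \eqref{eq:WF} fails, and $X$ is transverse to no angular stratification of this current.
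\end{ex}

\section{Pushforward and convolution}\label{sec:push}

\subsection{Continuity}

\begin{prop}\label{prop:holder}
Let $\ph,\mu,d,k$ be as in Theorem~\ref{F}. For maps $f,g$ analytic near $[0,1]^n$, put $R=\|f\|_{C^k}+\|g\|_{C^k}$ and $\varepsilon=\sup_{\supp\ph}|f-g|$. Then
\[
|\mu(f_*\ph)-\mu(g_*\ph)|\lesssim R^{d/k}\varepsilon^{1-d/k},
\]
with a constant depending only on $\ph$, $\mu$ and $k$.
\end{prop}

\begin{proof}
Let $\mathcal D_j$ be the set of half-open dyadic cubes of side $2^{-j}$ which meet $\supp\ph$. This support is the image of a compact $d$-dimensional manifold under an analytic map \cite[Thm.~0.1]{BM88}, so $\#\mathcal D_j\lesssim2^{jd}$. For $Q\in\mathcal D_j$, let $f_Q$ be the Taylor polynomial of $f$ of degree $k-1$ at the center of $Q$. Then $|f-f_Q|\lesssim R2^{-jk}$ on $\overline Q$. Put
\[
S_j(f)=\sum_{Q\in\mathcal D_j}\mu\big(f_{Q*}(\one_Q\ph)\big).
\]
Split each cube into its dyadic children, and apply Proposition~\ref{prop:lip}(i) on each child, with $\F$ the space of polynomial maps of degree less than $k$. This gives
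\[
|S_{j+1}(f)-S_j(f)|\lesssim R2^{j(d-k)}.
\]
With $\F+\R f$ in place of $\F$, we get $|S_j(f)-\mu(f_*\ph)|\le M_f2^{j(d-k)}$, so $S_j(f)\to\mu(f_*\ph)$. Summing the geometric series yields the uniform bound $|S_j(f)-\mu(f_*\ph)|\lesssim R2^{j(d-k)}$. The same holds for $g$.

On $\overline Q\cap\supp\ph$ we have $|f_Q-g_Q|\lesssim\varepsilon+R2^{-jk}$. Comparing $S_j(f)$ with $S_j(g)$ by the same proposition, we find
\[
|\mu(f_*\ph)-\mu(g_*\ph)|\lesssim2^{jd}(\varepsilon+R2^{-jk})\qquad(j\ge0).
\]
If $\varepsilon=0$, let $j\to\infty$. Otherwise $0<\varepsilon\le R$, and we take the least $j\ge0$ with $R2^{-jk}\le\varepsilon$.
\end{proof}

Now let $\ph\in\CF_c(X)$ and $f\in C^\infty(X,Y)$. Write $\ph$ as a finite sum of constructible functions, each supported inside a closed coordinate cube which $f$ maps into a chart of $Y$. All maps close to $f$ send these cubes into the same charts. By Proposition~\ref{prop:holder}, the limit
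\begin{equation}\label{eq:def}
f_*[\ph]:=\lim_{j\to\infty}[f_{j*}\ph],\qquad f_j\to f,\quad f_j\text{ analytic},
\end{equation}
exists, is independent of the sequence, and depends continuously on $f$. It is additive in $\ph$, and it equals $[f_*\ph]$ if $f$ is analytic near $\supp\ph$.

\subsection{Comparison with Alesker's pushforward}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $f=p\circ i$, where $i:X\to Z$ is a closed embedding and $p:Z\to Y$ is a submersion transverse to $\zeta=i_*[\ph]$. We show that $p_*\zeta$ equals \eqref{eq:def}.

Choose analytic maps $i_j\to i$, and write $i_j=g_j\circ i$ near $\supp\ph$, with $g_j\to\id$. By Theorem~\ref{BL}(ii), $g_{j*}\zeta=[i_{j*}\ph]$. Let $W$ be a relatively compact open neighborhood of $i(\supp\ph)$, and let $(h_a)$ be a family which sweeps $\overline W$ and is analytic near it. Choose analytic maps $p_j'\to p$, and put $p_j=p_j'\circ h_{a_j}$. For generic $a_j\to0$ and large $j$, the analytic submersion $p_j|_W$ satisfies the hypothesis of Theorem~\ref{BL}(ii) for $i_{j*}\ph$. Write $p_j=p\circ g_j'$ on $W$, with $g'_j\to\id$. Then
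\[
[(p_j\circ i_j)_*\ph]=p_{j*}g_{j*}\zeta=p_*(g_j'\circ g_j)_*\zeta\longrightarrow p_*\zeta
\]
by Lemma~\ref{lem:move}(i). The left-hand side tends to \eqref{eq:def}, as claimed. In particular, $p_*\zeta$ does not depend on the factorization.

It remains to prove density, which gives uniqueness. Let $f$ be analytic with graph embedding $i$, and let $(h_a)$ sweep $i(\supp\ph)\subset X\times Y$. An angular stratification of $N(i_*\ph)$ shows that $\pr_Y\circ h_a$ is transverse to $i_*[\ph]$ for almost every $a$. The maps $\pr_Y\circ h_a\circ i$ tend to $f$ as $a\to0$, and analytic maps are dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}\textup{(ii)}]
Only non-compact supports remain to be treated. Let $\mu\in\V_c^\infty(Y)$, and let $V$ be a relatively compact open neighborhood of $\supp\mu$. Choose a compact subanalytic neighborhood $K$ of $\supp\ph\cap f^{-1}(\overline V)$, and put $\ph'=\one_K\ph$. Let $(h_a)$ sweep $K$ and be analytic near it.

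For small $a$, the set $h_a(\supp(\ph-\ph'))$ misses $f^{-1}(\overline V)$. If $a$ is also generic, locality and Theorem~\ref{BL}(ii) give
\[
\langle f_*h_{a*}[\ph],\mu\rangle=\langle f_*h_{a*}[\ph'],\mu\rangle=\mu\big((f\circ h_a)_*\ph'\big).
\]
As $a\to0$, the left-hand side tends to $\langle f_*[\ph],\mu\rangle$ by Lemma~\ref{lem:move}(i). The right-hand side tends to $\mu(f_*\ph')=\mu(f_*\ph)$ by Theorem~\ref{D}.
\end{proof}

\subsection{The optimal exponent}
\begin{proof}[Proof of Theorem~\ref{F}]
Inequality \eqref{eq:holder} follows from Proposition~\ref{prop:holder} and \eqref{eq:def}.

For optimality, let $k,d\ge1$ and $l=k+d$. By \eqref{eq:holder} with $l$ in place of $k$, the function $f\mapsto\langle f_*[\ph],\mu\rangle$ extends continuously to $C^l$ maps, and depends only on $f|_{\supp\ph}$. It therefore suffices to give examples of class $C^l$, which can then be smoothed.

Near a generic point of a $d$-dimensional stratum of the support, there is an analytic chart onto $\R^n$ in which $\ph=e\one_{\R^d\times0}$, with $e\ne0$. In this chart put
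\[
f_r(x)=r^{-k}\sum_{z\in\{1,\dots,r\}^d\times0}\big(1-9|rx-z|^2\big)_+^{l+1},\qquad r=1,2,\dots,
\]
and extend $f_r$ by zero. These functions are of class $C^l$, are bounded in $C^k$, and have supremum $r^{-k}$. Each $f_r$ vanishes outside $r^d$ disjoint open balls $B_z$, and agrees with a polynomial on each $\overline{B_z}$. By additivity, $f_{r*}[\ph]$ is thus computed by Euler integration, and
\[
f_{r*}(\one_{B_z}\ph)=e\big(\chi(S^{d-1})\one_{(0,r^{-k})}+\one_{\{r^{-k}\}}\big).
\]
Choose $\mu\in\V_c^\infty(\R)$ with $\mu([s,t])=t$ for $[s,t]\subset[0,1]$. It vanishes on $\{0\}$ and on $(0,r^{-k})$. Taking $g=0$, we obtain
\[
\langle f_{r*}[\ph]-g_*[\ph],\mu\rangle=e\,r^{d-k}=e\,\big(\sup|f_r-g|\big)^{1-d/k}.
\]
This proves both assertions.
\end{proof}

\subsection{Convolution}
\begin{proof}[Proof of Corollary~\ref{E}]
Apply Theorem~\ref{D} to the action $G\times X\to X$ and to $[\ph]\boxtimes[\psi]=[\ph\boxtimes\psi]$.
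\end{proof}

Since the action is a submersion, the assertion on convolutions in Theorem~\ref{A} follows in the same way from part~(ii).

\section{Averages and kinematic formulas}\label{sec:average}

In the next theorem, the left-hand sides are Alesker's operations. The integrands are those of Theorems~\ref{B} and~\ref{D}, and need not be classically defined for any value of the parameter.

\begin{thm}\label{thm:average}
Let $(g_b)$ be a continuous family of diffeomorphisms of $X$, indexed by a compact metric space with a finite measure $\sigma$. Let $\ph\in\CF_c(X)$ and $\zeta=\int g_{b*}[\ph]\,d\sigma(b)$.
\begin{enumerate}
\item If $p:X\to Y$ is a submersion transverse to $\zeta$, then
\[
p_*\zeta=\int(p\circ g_b)_*[\ph]\,d\sigma(b).
\]
\item If $i:Y\to X$ is a closed embedding transverse to $\zeta$, and every $g_b^{-1}\circ i$ is non-characteristic for $\ph$, then
\[
i^*\zeta=\int(g_b^{-1}\circ i)^*[\ph]\,d\sigma(b).
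\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) Fix $\mu\in\V_c^\infty(Y)$, and let $(h_a)_{a\in A}$ sweep $K=\bigcup_bg_b(\supp\ph)$. For $\rho\in C_c^\infty(A)$, the operator $R_\rho=\int\rho(a)h_{a*}\,da$ has a smooth kernel on currents supported over $K$. To each generalized valuation $\zeta'$ supported in $K$, we can thus attach the distribution
\[
u_{\zeta'}:\rho\longmapsto\langle p_*R_\rho\zeta',\mu\rangle
\]
on $A$. This assignment commutes with integration over $b$.

On the open set of $a$ for which $p$ is transverse to $h_{a*}\zeta'$, the distribution $u_{\zeta'}$ is the continuous function $\langle p_*h_{a*}\zeta',\mu\rangle$. Indeed, for $\rho$ with small support in this set, the Riemann sums for $R_\rho\zeta'$ converge in H\"ormander's sense, by the uniform estimates in the proof of Lemma~\ref{lem:move}(i).

Take $\zeta'=g_{b*}[\ph]=(C,T)$. We claim that $u_{\zeta'}$ is a locally integrable function. This is clear if $\dim Y=0$, since transversality is then automatic. Otherwise, the claim is additive in $\ph$ and local in $a$, so we may assume that all the supports involved are mapped into one coordinate ball of $Y$. Top-degree forms are exact there, so $\mu$ is represented on this ball by a pair $(0,\omega)$. By \eqref{eq:push},
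\[
u_{\zeta'}(\rho)=\pm(H^*T)(\rho\,da\wedge p_\pi^*\omega),
\]
where $H:A\times(X\times_Y\PP_Y)\to\PP_X$ is given by $H(a,z)=h_a^{-1}(z)$. The map $H$ is a submersion near $H^{-1}(\supp T)$, so $H^*T$ is locally rectifiable. The coarea formula for the projection to $A$ proves the claim.

An angular stratification of $N(\ph)$ shows that the open set above has full measure for this $\zeta'$. By Theorem~\ref{D}, $u_{\zeta'}$ is therefore the continuous function $\langle(p\circ h_a\circ g_b)_*[\ph],\mu\rangle$ on all of $A$. We integrate over $b$, and compare with the description of $u_\zeta$ near $0$. This gives, for small $a$,
\[
\langle p_*h_{a*}\zeta,\mu\rangle=\int\langle(p\circ h_a\circ g_b)_*[\ph],\mu\rangle\,d\sigma(b).
\]
It remains to put $a=0$.

(ii) By compactness, we can shrink $A$ so that all the maps $g_b^{-1}\circ h_a^{-1}\circ i$ are non-characteristic. Put $u_{\zeta'}(\rho)=\langle i^*R_\rho\zeta',\mu\rangle$. For $\zeta'=g_{b*}[\ph]$, formula \eqref{eq:pull} writes this as a sum of two terms of the above form. They involve the pullbacks of $C$ to $A\times Y$ and of $T$ to $A\times(Y\times_X\PP_X)$ under $(a,z)\mapsto h_a^{-1}(z)$. Both pullbacks are locally rectifiable, so $u_{\zeta'}$ is locally integrable. The rest of the argument is unchanged, with Theorem~\ref{B} in place of Theorem~\ref{D}.
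\end{proof}

A \emph{regularization} of $\ph\in\CF_c(X)$ is a sequence of smooth valuations $\ph_j=\int\rho_j(a)h_{a*}[\ph]\,da$, where $(h_a)$ sweeps $\supp\ph$ and the $\rho_j$ are smooth probability densities whose supports shrink to $0$.

\begin{cor}\label{cor:reg}
Let $\ph_j$ and $\psi_j$ be any regularizations of compactly supported constructible functions $\ph$ and $\psi$. Then:
\begin{enumerate}
\item $p_*\ph_j\to[p_*\ph]$ for every analytic submersion $p$;
\item $i^*\ph_j\to[i^*\ph]$ for every analytic closed embedding $i$ which is non-characteristic for $\ph$;
\item $\ph_j\cdot\psi_j\to[\ph\psi]$ if $\Sigma(\ph)\cap-\Sigma(\psi)$ lies in the zero section;
\item $\ph_j*\psi_j\to[\ph*\psi]$ for every transitive analytic action of a Lie group.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (i) and (ii) follow from Theorem~\ref{thm:average} and the continuity of the integrands. For (iii) and (iv), note that $\ph_j\boxtimes\psi_j$ is an average of $[\ph\boxtimes\psi]$ over product diffeomorphisms close to the identity. The product of smooth valuations is always defined, and so is their convolution for a transitive action \cite[Thm.~1]{AB17}. So Theorem~\ref{thm:average} applies to the diagonal and to the action.
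\end{proof}

Applying Theorem~\ref{thm:average}(i) to the action and to a product of Haar measures gives our last result. It is a general form of the averaging identity used for the kinematic formulas in \cite[\S7]{BL26}.

\begin{cor}\label{cor:kin}
Let a Lie group $G$ act analytically on $X$, and let compact Lie groups $K_1$ and $K_2$ act analytically on the manifolds $G$ and $X$ respectively. For $\ph\in\CF_c(G)$ and $\psi\in\CF_c(X)$,
\[
\int_{K_1}\int_{K_2}[k_{1*}\ph*k_{2*}\psi]\,dk_2\,dk_1=\Big(\int_{K_1}[k_{1*}\ph]\,dk_1\Big)*\Big(\int_{K_2}[k_{2*}\psi]\,dk_2\Big)
\]
whenever the convolution on the right is defined.
\end{cor}

\end{document}
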